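\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lesi}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb R^n_+}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\Hp}[1]{H^p_{\Delta_{#1}}}

\title[Hardy spaces for Bessel operators in the full range]{Hardy spaces, Campanato spaces and Riesz transforms for Bessel operators in the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

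\begin{document}

\begin{abstract}
Let $\Delta_\nu=-\sum_{j=1}^n\big(\partial_j^2-(\nu_j^2-1/4)x_j^{-2}\big)$ be the Bessel operator on $(0,\infty)^n$. For every $\nu\in(-1,\infty)^n$ and every $0<p\le1$ we characterize the Hardy space $H^p_{\Delta_\nu}$ by bounded atoms with explicit moment conditions, and we identify its dual. We show that the description by local atoms, obtained by Bui for $\nu_{\min}>-1/2$ and $p>n/(n+\nu_{\min}+1/2)$, fails for all other parameters. We also find the exact range of $p$ for which a Riesz transform of any order maps $H^p_{\Delta_\nu}$ to $H^p_{\Delta_\mu}$, and we solve the same problem for the Campanato spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X=(0,\infty)^n$ and $\nu\in(-1,\infty)^n$. We study the Bessel operator
\[
\Delta_\nu=-\sum_{j=1}^n\Big(\frac{\partial^2}{\partial x_j^2}-\frac{\nu_j^2-1/4}{x_j^2}\Big).
\]
The Hankel transform
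\[
\cH_\nu f(\xi)=\int_{\X}f(x)\prod_{j=1}^n(x_j\xi_j)^{1/2}J_{\nu_j}(x_j\xi_j)\,dx
\]
is a unitary involution of $L^2(\X)$ (see \cite{BS}), and we use the usual self-adjoint realization $\Delta_\nu=\cH_\nu|\xi|^2\cH_\nu$. For $0<p\le1$ put
\[
s=n\Big(\frac1p-1\Big),\qquad \gamma_j=\nu_j+\frac12,\qquad \kappa=\sum_{j=1}^n\max\{-\gamma_j,0\}.
\]
Thus $\kappa<n/2$, and $\kappa=0$ when $\nu\in[-1/2,\infty)^n$. For a second parameter $\mu\in(-1,\infty)^n$ we write $\gamma_j'=\mu_j+1/2$. The derivatives attached to $\Delta_\nu$ are $\delta_{\nu_j}=\partial_j-\gamma_j/x_j$, and $\delta_\nu^k=\delta_{\nu_1}^{k_1}\cdots\delta_{\nu_n}^{k_n}=x^\gamma\partial^kx^{-\gamma}$ for $k\in\N^n$. Here $\N=\{0,1,2,\dots\}$.

\bigskip

\noindent\textbf{Hardy spaces associated to $\Delta_\nu$.}
The space $\Hp\nu$ is the completion of the set of $f\in L^2(\X)$ with
\[
\|f\|_{\Hp\nu}:=\|\cM_\nu f\|_p<\infty,\qquad \cM_\nu f=\sup_{t>0}|e^{-t\Delta_\nu}f|.
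\]
An $L^2$-bounded operator $T$ is said to be bounded from $\Hp\nu$ to $\Hp\mu$ if $\|\cM_\mu Tf\|_p\le C\|\cM_\nu f\|_p$ for all $f\in L^2$. If this holds for the identity, we write $\Hp\nu\hookrightarrow\Hp\mu$; injectivity on the completions is not part of this notation.

For $n=p=1$ and $\nu>-1/2$, Betancor, Dziuba\'nski and Torrea \cite{BDT} identified $H^1_{\Delta_\nu}$ with an atomic space of Fridli \cite{F}. Bui \cite{B} extended this as follows. Let $\rho(x)=\frac1{16}\min_jx_j$. A $(p,\rho)$-atom is a function $a$ supported in a ball $B=B(x_0,r)$, with $\|a\|_\infty\le|B|^{-1/p}$, which satisfies $\int a\,x^\alpha dx=0$ for $|\alpha|\le s$ if $r<\rho(x_0)$. Let $H^p_\rho$ be the completion of the space of $L^2$-convergent sums $\sum\lambda_ja_j$ of such atoms, under the quasi-norm $\inf(\sum|\lambda_j|^p)^{1/p}$. With $\nu_{\min}=\min_j\nu_j$, Theorem 1.3 of \cite{B} states that
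\begin{equation}\label{eq-Bui}
\Hp\nu\equiv H^p_\rho\quad\text{if }\ \nu_{\min}>-\tfrac12\ \text{ and }\ \frac{n}{n+\nu_{\min}+1/2}<p\le1.
\end{equation}
The two conditions together say that $s<\nu_{\min}+1/2$. We remove both of them by changing the moment conditions.

Let $\cP^\nu_N$ be the span of the functions $x^{\gamma+2\alpha}$ with $\alpha\in\N^n$, $|\alpha|\le N$. These functions are square integrable on bounded subsets of $\X$. For $a\in L^2$ with bounded support, $a\perp\cP_N^\nu$ means that $\int aP=0$ for all $P\in\cP^\nu_N$. Cubes are closed and have sides parallel to the axes. Unless stated otherwise they lie in $[0,\infty)^n$.

\begin{defn}
Let $2\le q\le\infty$ and $N\in\N$. A function $a$ is a $(p,q,N)_\nu$-atom if, for some cube $Q$,
\begin{enumerate}[{\rm(i)}]
\item $a$ is supported in $Q$;
\item $\|a\|_q\le|Q|^{1/q-1/p}$;
\item $a\perp\cP^\nu_N$.
\end{enumerate}
The space $H^{p,q,N}_{\nu,{\rm at}}$ is built from these atoms in the same way as $H^p_\rho$ is built from $(p,\rho)$-atoms.
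\end{defn}

Our main result is the following.

\begin{thm}\label{thm-atomic}
Let $\nu\in(-1,\infty)^n$, $0<p\le1$, $2\le q\le\infty$ and $N\ge\lfloor s+\kappa\rfloor$. Then $\Hp\nu\equiv H^{p,q,N}_{\nu,{\rm at}}$ with equivalent quasi-norms.
\end{thm}

Bounded atoms suffice even when some $\nu_j<-1/2$, although the heat kernel is then unbounded. The next theorem compares these spaces with each other and shows that the range in \eqref{eq-Bui} is exact.

\begin{thm}\label{thm-compare}
Let $\nu,\mu\in(-1,\infty)^n$ and $0<p\le1$.
\begin{enumerate}[{\rm(i)}]
\item $\Hp\nu\hookrightarrow\Hp\mu$ if and only if, for every $j$,
\[
\mu_j-\nu_j\in2\N\qquad\text{or}\qquad s<\gamma_j'+\sum_{i\ne j}\min\{\gamma_i',0\}.
\]
\item We always have $\Hp\nu\hookrightarrow H^p_\rho$. The two spaces coincide if and only if $s<\nu_{\min}+1/2$.
\end{enumerate}
\end{thm}

We turn to the dual space.

\begin{defn}
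The Campanato space $BMO^{s,N}_\nu$ consists of the functions $g$, square integrable on each cube and taken modulo $\cP_N^\nu$, for which
\[
\|g\|_{BMO^{s,N}_\nu}=\sup_Q\frac1{|Q|^{s/n}}\inf_{P\in\cP^\nu_N}\Big(\fint_Q|g-P|^2\Big)^{1/2}<\infty.
\]
\end{defn}

\begin{thm}\label{thm-dual}
Let $\nu\in(-1,\infty)^n$, $0<p\le1$ and $N\ge\lfloor s+\kappa\rfloor$. Then $(\Hp\nu)^*=BMO_\nu^{s,N}$, where $g$ acts by $f\mapsto\int fg$ on finite linear combinations of $(p,2,N)_\nu$-atoms.
\end{thm}

We therefore drop $N$ and write $BMO^s_\nu$. In the range \eqref{eq-Bui}, the dual was identified in \cite[Theorem 1.5]{B} with a local Campanato space $BMO^s_\rho$.

\bigskip

\noindent\textbf{Riesz transforms associated to $\Delta_\nu$.}
Let $R_{\nu,k}=\delta_\nu^k\Delta_\nu^{-|k|/2}$. This operator is bounded on $L^2$; see Section \ref{sec-Riesz}. Riesz transforms in the Bessel setting go back to Muckenhoupt and Stein \cite{MS}; see \cite{BFMR} for a higher order version and \cite{KP} for first order transforms on $H^1$. By \cite[Theorem 1.7]{B}, $R_{\nu,k}$ is bounded on $H^p_\rho$ and on $BMO^s_\rho$ when $s<\nu_{\min}+1/2$.

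To state the exact range on the spaces $\Hp\nu$, fix $\nu,\mu,k$ and set
\begin{equation}\label{eq-beta}
\beta_j=\begin{cases}k_j-\gamma_j&\text{if }k_j-\gamma_j-\gamma_j'\in2\N,\\ \gamma_j'&\text{otherwise.}\end{cases}
\end{equation}
Call the index $j$ \emph{compatible} if $\beta_j-k_j-\gamma_j\in2\N$, and \emph{incompatible} otherwise. Define
\[
S_k(\nu,\mu)=\min_{j\text{ incompatible}}\Big(\beta_j+\sum_{i\ne j}\min\{\beta_i,k_i\}\Big),\qquad\min\emptyset=\infty.
\]

\begin{thm}\label{thm-Riesz}
Let $\nu,\mu\in(-1,\infty)^n$, $k\in\N^n$ and $0<p\le1$. Then $R_{\nu,k}$ is bounded from $\Hp\nu$ to $\Hp\mu$ if and only if $s<S_k(\nu,\mu)$.
\end{thm}

Since $S_k(\nu,\nu+k)=\infty$, the operator $R_{\nu,k}$ maps $\Hp\nu$ to $\Hp{\nu+k}$, and hence to $H^p_\rho$, for \emph{all} $0<p\le1$ and $\nu\in(-1,\infty)^n$. Here are two examples with $\mu=\nu\in[-1/2,\infty)^n$. The first order transform $R_{\nu,e_j}$ is bounded on $\Hp\nu$ exactly when $s<\nu_j+1/2$. For $n=2$ and $k=(1,1)$, the exact condition is
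\[
s<\min\{\gamma_1+1,\ \gamma_2+1,\ \gamma_1+\gamma_2\}.
\]
For $\nu=(1/2,1/2)$ this is $p>1/2$, whereas \cite{B} gives $p>2/3$.

On Campanato spaces only the parity of $k$ matters. Let $\bar k\in\{0,1\}^n$ be given by $\bar k_j\equiv k_j\pmod2$.

\begin{thm}\label{thm-BMO}
Let $\nu,\mu\in(-1,\infty)^n$, $k\in\N^n\setminus\{0\}$ and $0<p\le1$. The following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item the adjoint $R_{\nu,k}^*$ is bounded from $\Hp\mu$ to $\Hp\nu$;
\item $\|R_{\nu,k}g\|_{BMO^s_\mu}\le C\|g\|_{BMO_\nu^s}$ for all $g\in L^2\cap BMO^s_\nu$;
\item $\Hp\mu\hookrightarrow\Hp{\nu+\bar k}$.
\end{enumerate}
When they hold, the transpose of $R^*_{\nu,k}$ extends $R_{\nu,k}$ to a bounded operator from $BMO^s_\nu$ to $BMO^s_\mu$.
\end{thm}

Condition (iii) is made explicit by Theorem \ref{thm-compare}. In particular, $R_{\nu,k}$ maps $BMO^s_\nu$ to $BMO^s_{\nu+\bar k}$ for every $s\ge0$. If $\nu\in[-1/2,\infty)^n$, it is bounded on $BMO^s_\nu$ exactly when $s<\nu_j+3/2$ for all $j$ with $k_j$ odd.

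\bigskip

Cancellation against a harmonic function, here $x^\gamma$, was used for $p=1$ by Dziuba\'nski and Zienkiewicz \cite{DZ} and, in a general setting that includes Bessel operators, by Preisner, Sikora and Yan \cite{PSY}. For $\nu\in[-1/2,\infty)^n$ the heat kernel has Gaussian bounds, and Song and Yan \cite{SY} give a decomposition into operator atoms $\Delta_\nu^Mb$ for all $p$. In that range the decomposition half of Theorem \ref{thm-atomic} could be derived from their result. We argue directly, so as to cover all $\nu$. Recently Dziuba\'nski and Hejna-{\L}y\.zwa \cite{DH} obtained atoms with polynomial moments for all $p$ in the Dunkl setting. Their quasi-norm is taken with respect to the Dunkl measure and defines a different space.

We borrow a self-improving maximal inequality from \cite{ST}, the Calder\'on--Zygmund construction from \cite[Chapter III]{St}, the treatment of finite sums of atoms from \cite{MSV}, and the use of finite propagation speed from \cite{HLMMY}. The main new step is Lemma \ref{lem-key}, which measures how much cancellation a derivative creates or destroys at the boundary. From \cite{B} we use only \eqref{eq-Bui}, and only for Theorem \ref{thm-compare}(ii).

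We write $A\lesi B$ if $A\le CB$ with $C$ depending only on the fixed parameters, and $A\sim B$ if $A\lesi B\lesi A$. Also $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$. The Hardy--Littlewood maximal operator is denoted by $M$, and $D(c,\lambda)\subset\mathbb C$ is the open disc with centre $c$ and radius $\lambda$.

\section{Kernel estimates}

Let $K_t=K_t^\nu$ be the kernel of $e^{-t^2\Delta_\nu}$. Set
\[
h(x)=x^\gamma,\quad h_t(x)=\prod_j(x_j+t)^{\gamma_j},\quad\omega_t=\frac h{h_t},\quad g_t(x)=t^{-n}e^{-|x|^2/(Ct^2)},
\]
where $C$ may change from line to line. With $\kappa_+=\sum_j\gamma_j\vee0$ we have
\begin{equation}\label{eq-ht}
(t/t')^{\kappa_+}\le h_t/h_{t'}\le(t'/t)^\kappa,\qquad0<t\le t'.
\end{equation}
Suppose that $a>0$ and $a\gamma_j>-1$ for all $j$; this is true for $0<a\le2$. If $Q$ has side $r$ and $y\in Q$, then direct integration and a subdivision into cubes of side comparable to $t$ give
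\begin{equation}\label{eq-avg}
\fint_Qh^a\sim h_r(y)^a,\qquad\fint_Q\omega_t^a\lesi1\quad(t\le r),\qquad\int_{\X}g_t(x-w)\omega_t(w)^adw\lesi1.
\end{equation}

Let $\cD_\nu$ be the space of functions $h\chi$ on $\X$, where $\chi\in C_c^\infty(\R^n)$ is even in each variable. Integration by parts shows that $\cD_\nu$ lies in the domain of $\Delta_\nu$, and that
\[
\Delta_\nu(h\chi)=hB\chi,\qquad B=-\sum_j\Big(\partial_j^2+\frac{2\gamma_j}{x_j}\partial_j\Big).
\]
Since $x_j^{-1}\partial_j\chi(x)=\int_0^1(\partial_j^2\chi)(x_1,\dots,\theta x_j,\dots,x_n)\,d\theta$, the space $\cD_\nu$ is invariant under $\Delta_\nu$, and
\begin{equation}\label{eq-B}
\|B^m\chi\|_\infty\lesi\max_{|\alpha|=2m}\|\partial^\alpha\chi\|_\infty.
\end{equation}

\subsection{The case $n=1$}
The facts about Bessel functions that we use can be found in \cite{L}. The function $i_\nu(z)=z^{-\nu}I_\nu(z)$ is even and entire, and $|i_\nu(z)|\lesi(1+|z|)^{-\gamma}e^{|\Re z|}$ on $\mathbb C$. We have
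\[
K_t(x,y)=(xy)^\gamma q_t(x,y),\qquad q_t(x,\zeta)=(2t^2)^{-\nu-1}e^{-(x^2+\zeta^2)/4t^2}\,i_\nu\Big(\frac{x\zeta}{2t^2}\Big).
\]
The power series of $i_\nu$ gives
\begin{equation}\label{eq-Theta}
K_t(tz,y)=t^{-1}\sum_{m\ge0}\Theta_m(z)(y/t)^{\gamma+2m},
\end{equation}
where $\Theta_m(z)$ is $z^\gamma e^{-z^2/4}$ times a polynomial of degree exactly $2m$. The asymptotics of $I_\nu$ give, locally uniformly in $x,y\in\R$,
\begin{equation}\label{eq-Gauss}
\lim_{L\to\infty}K_t(L+x,L+y)=t^{-1}W\Big(\frac{x-y}t\Big),\qquad W(z)=(4\pi)^{-1/2}e^{-z^2/4}.
\end{equation}

\begin{lem}\label{lem-heat}
Fix $A>0$ and $m\in\N$. For $x,y,t>0$ and $\zeta\in D(y,At)$,
\[
|B_\zeta^mq_t(x,\zeta)|\lesi t^{-1-2m}(x+t)^{-\gamma}(y+t)^{-\gamma}e^{-(x-y)^2/16t^2}.
\]
\end{lem}

\begin{proof}
By scaling we may take $t=1$. Since $|\Im\zeta|\le A$,
\[
|q_1(x,\zeta)|\lesi(1+x|\zeta|)^{-\gamma}e^{-(x-|\Re\zeta|)^2/4}\lesi(1+x|\zeta|)^{-\gamma}e^{-(x-y)^2/8}.
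\]
Moreover,
\[
1+x|\zeta|\lesi(1+x)(1+y)\lesi(1+x|\zeta|)(1+|x-y|).
\]
For the second inequality, consider separately the cases $x\wedge y\ge2A+1$ and $x\wedge y<2A+1$. This proves the lemma for $m=0$ and every $A$.

If $\psi$ is even and entire, so is $B\psi$. Cauchy's estimates, together with the maximum principle on $|\zeta|\le1$, bound $B\psi$ on $D(y,A)$ by $C\sup_{D(y,A+3)}|\psi|$. The lemma follows by induction on $m$.
\end{proof}

\begin{lem}\label{lem-Taylor}
Let $0<r\le c$ and $\lambda\ge4r$. Let $\psi$ be holomorphic with $|\psi|\le1$ on $D(c,\lambda)$. Assume that $\lambda\le c$, or that $\psi$ is even and entire. Then on $[c-r,c]$,
\[
\psi(y)=\sum_{m\ge0}A_mw(y)^m,\qquad w(y)=\frac{y^2-c^2}{\lambda(c\vee\lambda)},\qquad|A_m|\le1,\quad|w(y)|\le\frac{2r}\lambda.
\]
\end{lem}

\begin{proof}
If $\Re\zeta\ge0$, then $|\zeta+c|\ge c\vee|\zeta-c|$. Hence $|\zeta^2-c^2|<\lambda(c\vee\lambda)$ forces $|\zeta-c|<\lambda$. Under either assumption, $v\mapsto\psi(\sqrt v)$ is therefore holomorphic and bounded by $1$ on $D(c^2,\lambda(c\vee\lambda))$. Expand it at $c^2$ and use $|y^2-c^2|\le2cr$.
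\end{proof}

For the rest of this subsection fix $\nu,\mu>-1$ and $k\in\N$, and let $\beta$ be given by \eqref{eq-beta}. Then $m_0=(\beta-\gamma')/2$ belongs to $\N$. Consider the functionals
\[
\ell_m(b)=\int_0^\infty\delta_\nu^kb(y)\,y^{\gamma'+2m}\,dy,\qquad b\in\cD_\nu.
\]

\begin{lem}\label{lem-moment}
We have $\ell_m=0$ for $m<m_0$, and $\ell_{m_0}\ne0$. In the incompatible case, for every $N$ there is $b\in\cD_\nu$ with $b\perp\cP^\nu_N$ and $\ell_{m_0}(b)\ne0$.
\end{lem}

\begin{proof}
Write $b=h\chi$ and $a=\gamma+\gamma'+2m>-1$, so that $\ell_m(b)=\int_0^\infty\chi^{(k)}y^ady$. If $a\in\{0,\dots,k-1\}$, then
\[
\ell_m(b)=(-1)^{a+1}a!\,\chi^{(k-1-a)}(0).
\]
As $\chi$ is even, this vanishes identically if and only if $k-a$ is even. For any other $a$, and for $\chi$ vanishing near $0$, we have $\ell_m(b)=C\int\chi\,y^{a-k}dy$ with $C\ne0$. So $\ell_m=0$ exactly when $k-a\in\{2,4,\dots\}$, that is, when $m<m_0$.

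In the incompatible case, $\ell_{m_0}$ is either a nonzero functional supported at $0$, or is given away from $0$ by a power $y^{a-k}$ with $a-k\notin2\gamma+2\N$. In neither case is it a linear combination of the functionals $\int by^{\gamma+2l}dy=\int\chi y^{2\gamma+2l}dy$, $l\le N$. Hence it does not vanish on their common kernel.
\end{proof}

For $I=[c-r,c]\subset[0,\infty)$ put $\|u\|_I=(\fint_I|u|^2)^{1/2}$. Note that $\|y^a\|_I\sim c^a$ if $a>-1/2$.

\begin{lem}\label{lem-key}
Let $N\in\N$ with $N\ge k\vee\beta$. Put $\tau=N$ in the compatible case and $\tau=\beta$ otherwise. Let $t\ge r$ and
\[
\phi(y)=\Big(\frac y{c+t}\Big)^{\gamma'}\psi(y),
\]
where $\psi$ is even and entire with $|\psi|\le1$ on $D(c,64t)$. Then there are $P\in\cP_N^\nu$ and $\phi_0,\phi_1\in L^2(I)$ such that
\begin{equation}\label{eq-key}
r^k\int\delta_\nu^kb\,\phi=\int b\,(P+\phi_0)+r^k\int\delta_\nu^kb\,\phi_1
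\end{equation}
for all $b\in\cD_\nu$ supported in $I$, and
\[
\|P\|_I\lesi(r/t)^{\beta\wedge k},\qquad\|\phi_0\|_I+\|\phi_1\|_I\lesi(r/t)^\tau.
\]
\end{lem}

\begin{proof}
Put $G=(-r)^ky^{-\gamma}(y^\gamma\phi)^{(k)}$. The left side of \eqref{eq-key} equals $\int bG$ whenever integration by parts produces no boundary term at $0$.

We begin with an observation. Suppose that $4r\le\lambda\le c/4$ and $|\phi|\le E$ on $D(c,2\lambda)$. Then $0\notin I$. By Cauchy's estimates, $G=(y/c)^\gamma\Psi$ with $|\Psi|\lesi E(r/\lambda)^k$ on $D(c,\lambda)$. Truncating the series of Lemma \ref{lem-Taylor} for $\Psi$ after $m=N$, we obtain \eqref{eq-key} with $\phi_1=0$ and
\begin{equation}\label{eq-interior}
\|P\|_I\lesi E(r/\lambda)^k,\qquad\|\phi_0\|_I\lesi E(r/\lambda)^{k+N+1}.
\end{equation}

If $c\ge16t$, the lemma follows from \eqref{eq-interior} with $\lambda=4t$ and $E\sim1$.

Assume from now on that $c<16t$. Then $|\psi|\le1$ on $D(0,48t)$. By Lemma \ref{lem-moment}, removing from $\psi$ its Taylor terms at $0$ of degree less than $2m_0$ does not change the left side of \eqref{eq-key}. We may thus assume that
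\[
\phi(y)=(y/t)^\beta\tilde\psi(y),\qquad\tilde\psi\text{ even and entire},\quad|\tilde\psi|\lesi1\text{ on }D(0,48t).
\]
Since $r\le c<16t$,
\begin{equation}\label{eq-min}
(r/c)^k(c/t)^\beta\lesi(r/t)^{\beta\wedge k}.
\end{equation}

\textbf{Case 1: incompatible, $c<16r$.} Take $P=\phi_0=0$ and $\phi_1=\phi$. As $\beta\ge\gamma'>-1/2$, we have $\|\phi_1\|_I\lesi(r/t)^\beta$.

\textbf{Case 2: incompatible, $c\ge16r$.} Apply \eqref{eq-interior} with $\lambda=c/4$ and $E\sim(c/t)^\beta$. The bound for $P$ is \eqref{eq-min}. The bound for $\phi_0$ follows from $N\ge\beta$.

\textbf{Case 3: compatible.} Here $\beta-k=\gamma+2l$ with $l\in\N$. Hence $\gamma+\beta>k-1$, and there is no boundary term at $0$. By the Leibniz rule,
\[
G=(r/t)^k(y/t)^\gamma\Psi(y),\qquad\Psi(y)=(y/t)^{2l}\sum_{i=0}^kC_iy^i\tilde\psi^{(i)}(y).
\]
The function $\Psi$ is even and entire, and $|\Psi|\lesi1$ on $D(0,24t)\supset D(c,4t)$. Lemma \ref{lem-Taylor} with $\lambda=4t$ gives $G=P+\phi_0$ with $P\in\cP_N^\nu$ and
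\[
\|\phi_0\|_I\lesi(r/t)^{k+N+1}(c/t)^\gamma\lesi(r/t)^{k+N},
\]
because $\gamma>-1/2$. Finally $\|G\|_I\lesi(r/t)^k(c/t)^{\beta-k}$, so \eqref{eq-min} gives the bound for $P=G-\phi_0$. Take $\phi_1=0$.
\end{proof}

\subsection{The case of general $n$}
The kernel $K_t$ is the product of the one-dimensional kernels. By Lemma \ref{lem-heat}, for $m\in\N$ the kernel of $(t^2\Delta_\nu)^me^{-t^2\Delta_\nu}$ satisfies
\begin{equation}\label{eq-kernel}
|(t^2\Delta_\nu)^mK_t(x,y)|\lesi\omega_t(x)\omega_t(y)g_t(x-y).
\end{equation}
For fixed $x,c\in\X$ and $t>0$, the same lemma gives
\begin{equation}\label{eq-factor}
K_t(x,y)=C\omega_t(x)g_t(x-c)\prod_{j=1}^n\Big(\frac{y_j}{c_j+t}\Big)^{\gamma_j}\psi_j(y_j),
\end{equation}
where each $\psi_j$ is even and entire with $|\psi_j|\le1$ on $D(c_j,64t)$.

By \eqref{eq-avg}, the measure $h^2dx$ is doubling on $\X$. Let $M_{h^2}$ be its maximal operator. The integral operator whose kernel is the right side of \eqref{eq-kernel} is dominated by $f\mapsto ChM_{h^2}(f/h)$, uniformly in $t$. Hence $\cM_\nu$ is bounded on $L^2$.

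Splitting off half of the Gaussian factor, we also get
\[
|\langle e^{-t\Delta_\nu}f_1,f_2\rangle|\le Ce^{-d^2/(Ct)}\|f_1\|_2\|f_2\|_2
\]
when the supports of $f_1$ and $f_2$ are at distance $d$. For a non-negative self-adjoint operator, this Davies--Gaffney estimate implies finite propagation speed \cite[Section 3]{CS}. That is, there is $v>0$ such that
\begin{equation}\label{eq-speed}
\cos(t\sqrt{\Delta_\nu})\text{ enlarges supports by at most }v|t|.
\end{equation}

We shall often use that $F_l\to F$ in $L^2$ implies $\cM_\nu F\le\liminf_l\cM_\nu F_l$. In particular, $\|\cdot\|^p_{\Hp\nu}$ is subadditive on $L^2$-convergent series.

\begin{prop}\label{prop-cancel}
Let $a\in L^2$ be supported in $Q=\prod_j[c_j-r,c_j]$, and let $a\perp\cP^\nu_N$. Then for $t\ge r$,
\begin{equation}\label{eq-cancel}
|e^{-t^2\Delta_\nu}a(x)|\lesi(r/t)^{N+1-\kappa}|Q|^{1/2}\|a\|_2\,\omega_t(x)g_t(x-c).
\end{equation}
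Moreover, for every Schwartz function $\Psi$ on $\R$ and all $t>0$,
\begin{equation}\label{eq-spectral}
\|\Psi(t|\xi|)\cH_\nu a\|_2\lesi(r/t)^{N+1}\|a\|_2.
\end{equation}
\end{prop}

\begin{proof}
Expand each $\psi_j$ in \eqref{eq-factor} by Lemma \ref{lem-Taylor} with $\lambda=4t$, and multiply the series. The terms of total degree at most $N$, multiplied by $h$, belong to $\cP^\nu_N$. The other terms sum to $O((r/t)^{N+1})$ on $Q$. By \eqref{eq-avg} and \eqref{eq-ht},
\[
\int|a|\frac h{h_t(c)}\lesi|Q|^{1/2}\|a\|_2\frac{h_r(c)}{h_t(c)}\le(t/r)^\kappa|Q|^{1/2}\|a\|_2.
\]
This proves \eqref{eq-cancel}.

Take $L^2$ norms in \eqref{eq-cancel} and use $\kappa<n/2$. We get $\|e^{-t^2\Delta_\nu}a\|_2\lesi(r/t)^{N+1}\|a\|_2$, which is trivially true for $t<r$ as well. Hence $\|1_{\{|\xi|\le u\}}\cH_\nu a\|_2\lesi(ru)^{N+1}\|a\|_2$ for all $u>0$. Summing over $u=2^l/t$, $l\in\N$, and using the decay of $\Psi$ gives \eqref{eq-spectral}.
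\end{proof}

\section{Hardy spaces and their duals}

\subsection{Atomic decomposition}

\begin{lem}\label{lem-max}
Let $F$ be supported in $Q=\prod_j[c_j-r,c_j]$, with $\|F\|_2\le|Q|^{1/2-1/p}$. Suppose that for some $\tau>s$ and all $t\ge r$, $x\in\X$,
\begin{equation}\label{eq-decay}
|e^{-t^2\Delta_\nu}F(x)|\lesi(r/t)^\tau|Q|^{1-1/p}\omega_t(x)g_t(x-c).
\end{equation}
Then $\|F\|_{\Hp\nu}\lesi1$.
\end{lem}

\begin{proof}
Put $d=|x-c|$. On the set $d\le2\sqrt n\,r$, use H\"older's inequality and the $L^2$ bound for $\cM_\nu$. If $d>2\sqrt n\,r$, then \eqref{eq-decay} also holds for $t<r$, by \eqref{eq-kernel}, the Cauchy--Schwarz inequality and \eqref{eq-avg}. Now
\[
\omega_t(x)\le(1+t/d)^\kappa\,w(x),\qquad w(x)=\prod_{j:\,\gamma_j<0}(1+d/x_j)^{-\gamma_j}.
\]
Since $\kappa<n$, taking the supremum over $t$ gives
\[
\cM_\nu F(x)\lesi|Q|^{-1/p}(r/d)^{n+\tau}w(x).
\]
The averages of $w^p$ over the sets $\{x\in\X:d\sim2^ir\}$ are bounded. So the remaining integral of $(\cM_\nu F)^p$ is at most $C\sum_{i\ge0}2^{in-i(n+\tau)p}$, which is finite because $\tau>s$.
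\end{proof}

For $f\in L^2$ define
\[
f^*(x)=\sup_{y\in\X,\ t>0}\frac{|e^{-t^2\Delta_\nu}f(y)|}{\omega_t(y)}\Big(1+\frac{|x-y|}t\Big)^{-2n/p}.
\]

\begin{lem}\label{lem-Peetre}
We have $f^*\lesi[M((\cM_\nu f)^{p/2})]^{2/p}$ almost everywhere. Consequently $\|f^*\|_p\lesi\|f\|_{\Hp\nu}$ and $\|f^*\|_2\lesi\|f\|_2$.
\end{lem}

\begin{proof}
Put $d=1+|x-y|/t$, and recall that $\int g_t(y-w)|F(w)|dw\lesi d^nMF(x)$. Together with \eqref{eq-kernel}, \eqref{eq-avg} and the Cauchy--Schwarz inequality, this gives $f^*\lesi M(|f|^2)^{1/2}$. Thus $f^*$ is finite almost everywhere.

Fix $q\in(1,\infty)$ so large that its conjugate exponent satisfies $2q'\gamma_j>-1$ for all $j$. Let $\epsilon=p/(2q)$ and $u=t/\sqrt2$. Write $e^{-t^2\Delta_\nu}=e^{-u^2\Delta_\nu}e^{-u^2\Delta_\nu}$ and use
\[
|e^{-u^2\Delta_\nu}f(w)|\le\big[\omega_u(w)(1+|x-w|/u)^{2n/p}f^*(x)\big]^{1-\epsilon}\,\cM_\nu f(w)^\epsilon.
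\]
Absorbing powers of $1+|y-w|/t$ into the Gaussian, and then applying H\"older's inequality and \eqref{eq-avg}, we obtain
\begin{align*}
\frac{|e^{-t^2\Delta_\nu}f(y)|}{\omega_t(y)}&\lesi\big(d^{2n/p}f^*(x)\big)^{1-\epsilon}\int g_t(y-w)\omega_t(w)^{2-\epsilon}\cM_\nu f(w)^\epsilon dw\\
&\lesi\big(d^{2n/p}f^*(x)\big)^{1-\epsilon}\big[d^nM((\cM_\nu f)^{p/2})(x)\big]^{1/q}.
\end{align*}
Since $n/q=2n\epsilon/p$, it follows that $f^*\lesi(f^*)^{1-\epsilon}[M((\cM_\nu f)^{p/2})]^{1/q}$. Divide by $(f^*)^{1-\epsilon}$.
\end{proof}

Extend $f$, $h$ and $f^*$ to $\R^n$ so that they are even in each variable. For a cube $Q\subset\R^n$ with centre $z$ and side $r_Q$, put $h_Q=\prod_j(|z_j|+r_Q)^{\gamma_j}$. Fix $N\in\N$ and an integer $m_1\ge N+1$ with $2m_1>2n/p+\kappa_+$. Define
\[
\cG f(x)=\sup\frac1{|Q|h_Q}\Big|\int_{\R^n}fh\phi\Big|.
\]
The supremum is over cubes $Q\subset\R^n$ containing $x$ in their interior, and over smooth $\phi$ supported in $Q$ with $\|\partial^\alpha\phi\|_\infty\le r_Q^{-|\alpha|}$ for $|\alpha|\le2m_1$. The sets $\{\cG f>\lambda\}$ are open. By Lebesgue's differentiation theorem, $|f|\lesi\cG f$ almost everywhere.

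\begin{lem}\label{lem-grand}
We have $\cG f\lesi f^*$.
\end{lem}

\begin{proof}
Let $x,Q,\phi$ be as above and $r=r_Q$. By symmetry we may assume $x\in[0,\infty)^n$. Let $\chi$ be the sum of the $2^n$ reflections of $\phi$. Then $b=h\chi\in\cD_\nu$ and $\int_{\R^n}fh\phi=\int_{\X}fb$. On $\X$, the function $b$ is supported in a cube $\tilde Q\ni x$ of side $r$, on which $h_r\sim h_Q$. By \eqref{eq-B}, $|\Delta_\nu^mb|\lesi r^{-2m}h$ for $m\le m_1$.

Taylor's formula for the semigroup gives
\[
\int_{\X}fb=\sum_{m<m_1}\frac{r^{2m}}{m!}\int_{\X}e^{-r^2\Delta_\nu}f\,\Delta_\nu^mb+\int_0^{r^2}\frac{u^{m_1-1}}{(m_1-1)!}\int_{\X}e^{-u\Delta_\nu}f\,\Delta_\nu^{m_1}b\;du.
\]
For $y\in\tilde Q$ and $u\le r^2$, the definition of $f^*$ and \eqref{eq-ht} give
\[
|e^{-u\Delta_\nu}f(y)|\lesi(r/\sqrt u)^{2n/p+\kappa_+}\frac{h(y)}{h_Q}f^*(x).
\]
The integral in $u$ converges by the choice of $m_1$. Since $\int_{\tilde Q}h^2\sim|Q|h_Q^2$, the lemma follows.
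\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-atomic}]
\textbf{Step 1: atoms lie in $\Hp\nu$.} Every $(p,q,N)_\nu$-atom is a $(p,2,N)_\nu$-atom. By \eqref{eq-cancel}, it satisfies the hypotheses of Lemma \ref{lem-max} with $\tau=N+1-\kappa>s$. Hence $H^{p,q,N}_{\nu,{\rm at}}\hookrightarrow\Hp\nu$.

\medskip

\textbf{Step 2: decomposition.} It suffices to treat $q=\infty$. Let $f\in L^2$ with $\cM_\nu f\in L^p$. By Lemmas \ref{lem-Peetre} and \ref{lem-grand}, $\cG f\in L^2(\R^n)$ and $\|\cG f\|_p\lesi\|f\|_{\Hp\nu}$. We work on $\R^n$.

For $i\in\mathbb Z$ let $O_i=\{\cG f>2^i\}$, and let $\{Q_{ij}\}_j$ be a Whitney decomposition of $O_i$, with sides $r_{ij}$. Choose a partition of unity $\sum_j\eta_{ij}=1_{O_i}$ with $\eta_{ij}\ge0$ supported in $Q_{ij}^*=\frac98Q_{ij}$ and $|\partial^\alpha\eta_{ij}|\lesi r_{ij}^{-|\alpha|}$. We use three standard properties:
\begin{itemize}
\item the cubes $Q^*_{ij}$ lie in $O_i$ and have bounded overlap in $j$;
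\item the interior of a fixed dilate $CQ_{ij}$ meets $O_i^c$;
\item each $Q^*_{i+1,l}$ meets boundedly many $Q^*_{ij}$, and these satisfy $r_{i+1,l}\lesi r_{ij}$.
\end{itemize}

Every cube $Q\subset\R^n$ contains a cube $Q^+$ of side $r_Q/4$ on which $h\sim h_Q$: in each coordinate, take the quarter farthest from $0$. Let $\{u_\alpha\}$ be a real orthonormal basis of the polynomials of degree at most $2N$ in $L^2(Q^+,dx/|Q^+|)$, obtained by translating and dilating a fixed basis. Put
\[
\pi_QF=\frac{1_{Q^+}}h\sum_\alpha\frac{u_\alpha}{|Q^+|}\int Fhu_\alpha.
\]
Then $(I-\pi_Q)F$ is orthogonal to $hx^\alpha$ for $|\alpha|\le2N$. Write $\pi_{ij}=\pi_{Q_{ij}}$. If $\eta$ is supported in $Q_{ij}^*$ and $|\partial^\alpha\eta|\lesi r_{ij}^{-|\alpha|}$, then each $\eta u_\alpha$ is a bounded multiple of a test function for the cube $CQ_{ij}$. Therefore
\begin{equation}\label{eq-pi}
|\pi_{ij}(f\eta)|\lesi2^i\,1_{Q_{ij}}.
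\end{equation}

Define
\begin{equation}\label{eq-fi}
f_i=f-\sum_j(I-\pi_{ij})(f\eta_{ij})=f1_{O_i^c}+\sum_j\pi_{ij}(f\eta_{ij}).
\end{equation}
Then $|f_i|\lesi2^i$, and $f_i=f$ off $O_i$. Thus, almost everywhere, $f_i\to0$ as $i\to-\infty$ and $f_i\to f$ as $i\to\infty$. Since $O_{i+1}\subset O_i$, we have $f_{i+1}-f_i=\sum_jA_{ij}$, where
\begin{align*}
A_{ij}&=(I-\pi_{ij})(f\eta_{ij})-\sum_l(I-\pi_{i+1,l})(f\eta_{ij}\eta_{i+1,l})\\
&=f\eta_{ij}1_{O_{i+1}^c}-\pi_{ij}(f\eta_{ij})+\sum_l\pi_{i+1,l}(f\eta_{ij}\eta_{i+1,l}).
\end{align*}
By the second expression, \eqref{eq-pi} and the Whitney properties, $A_{ij}$ is supported in a fixed dilate of $Q_{ij}$, and
\[
\sum_j|A_{ij}|\lesi2^i1_{O_i}.
\]
The series in the first expression converges in $L^2$ by dominated convergence. So $A_{ij}$ is orthogonal to $hx^\alpha$ for $|\alpha|\le2N$. As $\sum_{i,j}|A_{ij}|\lesi\cG f\in L^2$, we have $f=\sum_{i,j}A_{ij}$ with unconditional convergence in $L^2$.

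Let $\tilde A_{ij}$ be the average of the $2^n$ reflections of $A_{ij}$, restricted to $\X$. Then $f=\sum\tilde A_{ij}$ on $\X$. Moreover $\tilde A_{ij}=\lambda_{ij}a_{ij}$, where $a_{ij}$ is a $(p,\infty,N)_\nu$-atom and $\lambda_{ij}=C2^i|Q_{ij}|^{1/p}$. Finally,
\[
\sum_{i,j}\lambda_{ij}^p\lesi\sum_i2^{ip}|O_i|\lesi\|\cG f\|_p^p\lesi\|f\|^p_{\Hp\nu}.\qedhere
\]
\end{proof}

\begin{rem}
Suppose that $\gamma_j>s+\kappa$ and that $Q$ lies within distance $Cr$ of $\{x_j=0\}$. Then $h_r(c)/h_t(c)\lesi(r/t)^{\gamma_j-\kappa}$ for $t\ge r$, so \eqref{eq-decay} holds without any moment condition. This explains the atoms without cancellation in \eqref{eq-Bui}.
\end{rem}

\subsection{Campanato spaces}

\begin{proof}[Proof of Theorem \ref{thm-dual}]
In this proof, atoms are $(p,2,N)_\nu$-atoms. By duality in $L^2(Q)$,
\begin{equation}\label{eq-norm}
\|g\|_{BMO_\nu^{s,N}}=\sup\Big\{\Big|\int ag\Big|:a\text{ is an atom}\Big\}.
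\end{equation}
Let $V$ be the space of $f\in L^2$ with bounded support and $f\perp\cP_N^\nu$. It is the linear span of the atoms, and it is dense in $\Hp\nu$ by Theorem \ref{thm-atomic}.

\medskip

\textbf{Step 1: $(\Hp\nu)^*\subset BMO_\nu^{s,N}$.} Let $\ell\in(\Hp\nu)^*$. For each integer $R\ge1$, the restriction of $\ell$ to $V\cap L^2([0,R]^n)$ is $L^2$-bounded. It is therefore represented by a function $g_R\in L^2([0,R]^n)$, unique modulo $\cP^\nu_N$. Normalize $g_R$ to be orthogonal to $\cP^\nu_N$ on $[0,1]^n$. The functions $g_R$ are then restrictions of a single function $g$, and \eqref{eq-norm} gives $\|g\|_{BMO_\nu^{s,N}}\lesi\|\ell\|$.

\medskip

\textbf{Step 2: $BMO_\nu^{s,N}\subset(\Hp\nu)^*$.} Let $\|g\|_{BMO_\nu^{s,N}}=1$ and $f\in V$. We must show that $|\int fg|\lesi\|f\|_{\Hp\nu}$.

Let $|x|$ be large. A cube $Q\ni x$ that meets the support of the even extension of $f$ has $r_Q\gtrsim|x|$ and $h_Q\gtrsim r_Q^{-\kappa}$. By evenness and the moment conditions, $fh$ is orthogonal on $\R^n$ to all polynomials of degree at most $2N+1$. Expanding the test function at the origin, we get
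\[
\cG f(x)\le C_f|x|^{-D},\qquad D=n+2N+2-\kappa>n/p.
\]
So for all sufficiently negative $i$, the set $O_i$ and the support of $f$ lie in $\{|x|\le C'_f2^{-i/D}\}$.

Let $\tilde f_i$ be the average of the reflections of the function $f_i$ in \eqref{eq-fi}. Then
\[
f=\tilde f_i+\sum_{l\ge i}\sum_j\lambda_{lj}a_{lj}.
\]
The series converges in $L^2$, and its terms are supported in a fixed bounded set. It may therefore be paired with $g$ term by term. It also follows that $\tilde f_i\perp\cP^\nu_N$, so $\tilde f_i$ is $C_f''2^{i(1-n/(pD))}$ times an atom. By \eqref{eq-norm},
\[
\Big|\int fg\Big|\le C_f''2^{i(1-n/(pD))}+\Big(\sum_{l,j}\lambda_{lj}^p\Big)^{1/p}.
\]
Letting $i\to-\infty$ finishes the proof.
\end{proof}

\section{Riesz transforms on Hardy spaces and Campanato spaces}\label{sec-Riesz}

We first define $R_{\nu,k}$. In one variable, $(z^{-\nu}J_\nu)'=-z^{-\nu}J_{\nu+1}$. For $m\ge1$, the recurrence relations give
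\[
(z^{-\nu}J_{\nu+m})'=\frac{z^{-\nu}}{2(\nu+m)}\big(mJ_{\nu+m-1}-(2\nu+m)J_{\nu+m+1}\big).
\]
Suppose that $(1+|\xi|)^l\cH_\nu b\in L^2(\X)$ for all $l$. Differentiating under the integral sign, we see that $b/h$ extends to a smooth function that is even in each variable, and that
\begin{equation}\label{eq-deltak}
\delta_\nu^kb=\sum_mc_{k,m}\cH_{\nu+m}(\xi^k\cH_\nu b).
\end{equation}
Here $c_{k,m}$ are real constants, and the sum is over $m\in\N^n$ with $m\le k$ and $m\equiv k\pmod2$. We define
\[
R_{\nu,k}=\sum_mc_{k,m}\cH_{\nu+m}\frac{\xi^k}{|\xi|^{|k|}}\cH_\nu.
\]
This is the unique bounded operator on $L^2$ with $R_{\nu,k}\Delta_\nu^{|k|/2}b=\delta_\nu^kb$ for all such $b$.

If $b\in L^2$ has bounded support, the power series of the Bessel functions gives
\[
\xi^{-\gamma}\cH_\nu b(\xi)=\sum_\alpha C_\alpha\xi^{2\alpha}\int bx^{\gamma+2\alpha}dx,\qquad C_\alpha\ne0.
\]
Hence
\begin{equation}\label{eq-vanish}
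b\perp\cP_N^\nu\iff\xi^{-\gamma}\cH_\nu b(\xi)=O(|\xi|^{2N+2})\text{ as }\xi\to0.
\end{equation}

Let $k\ne0$. Choose an even Schwartz function $\Phi\ge0$ such that $\widehat\Phi$ is supported in $[-1/v,1/v]$, with $v$ as in \eqref{eq-speed}, and $\int_0^\infty t^{|k|-1}\Phi(t)dt=1$. Given a cube $Q$ of side $r$ and $0<\epsilon<r$, put
\[
\Phi_0(u)=\int_\epsilon^rt^{|k|-1}\Phi(tu)\,dt,\qquad\Phi_i(u)=\int_{2^{i-1}r}^{2^ir}t^{|k|-1}\Phi(tu)\,dt\quad(i\ge1).
\]
All estimates below are uniform in $\epsilon$. These functions have the following properties.
\begin{enumerate}[{\rm(a)}]
\item For $u>0$, $u^{|k|}\sum_{i\le l}\Phi_i(u)\to1$ boundedly as $l\to\infty$ and $\epsilon\to0$.
\item By \eqref{eq-speed}, $\Phi_i(\sqrt{\Delta_\nu})$ enlarges supports by at most $2^ir$. We fix a cube $Q_i$ of side $3\cdot2^ir$ containing all points of $\X$ within distance $2^ir$ of $Q$.
\item Let $a\in L^2$ be supported in $Q$, with $a\perp\cP^\mu_N$ for some $\mu$. Then
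\[
\big\||\xi|^d\Phi_i(|\xi|)\cH_\mu a\big\|_2\lesi(2^ir)^{|k|-d}\,2^{-i(N+1)}\|a\|_2,\qquad d=0,\dots,|k|.
\]
For $i=0$ this follows from $\Phi_0(u)\lesi r^{|k|}\wedge u^{-|k|}$. For $i\ge1$ it follows from \eqref{eq-spectral} with $\Psi(u)=u^d\Phi(u)$.
\end{enumerate}

\subsection{Boundedness on Hardy spaces}

\begin{prop}\label{prop-derivative}
Assume that $s<S_k(\nu,\mu)$. There is $N_0$ such that, if $b\in\cD_\nu$ is supported in a cube $Q$ of side $r$ and $b\perp\cP^\nu_{N_0}$, then
\[
\|\delta_\nu^kb\|_{\Hp\mu}\lesi|Q|^{1/p-1/2}\max_{m\le k}r^{|m|-|k|}\|\delta_\nu^mb\|_2.
\]
If $k=0$, the assumption $b\in\cD_\nu$ may be replaced by $b\in L^2$.
\end{prop}

\begin{proof}
Normalize $b$ so that the right side equals $1$, and write $Q=\prod_jI_j$ with $I_j=[c_j-r,c_j]$. Let $N\ge\max_j(k_j\vee\beta_j)$, and let $\tau_j$ be the exponent of Lemma \ref{lem-key} in the $j$-th variable. Since $s<S_k(\nu,\mu)$, we can take $N$ so large that
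\[
\tau:=\min_j\Big(\tau_j+\sum_{i\ne j}\beta_i\wedge k_i\Big)>s.
\]
Put $N_0=nN$.

Let $t\ge r$. By \eqref{eq-factor} for the parameter $\mu$, with $\omega_t^\mu$ the corresponding weight,
\[
e^{-t^2\Delta_\mu}\delta_\nu^kb(x)=C\omega_t^\mu(x)g_t(x-c)\int\delta_\nu^kb(y)\prod_j\phi^{(j)}(y_j)\,dy,
\]
where each $\phi^{(j)}$ is as in Lemma \ref{lem-key}. Apply \eqref{eq-key} in each variable in turn. This is allowed because, in the variable $y_j$, the function $\delta_\nu^mb$ belongs to $\cD_{\nu_j}$ whenever $m_j=0$. The last integral becomes a sum of $3^n$ terms
\[
r^{|m|-|k|}\int\delta_\nu^mb(y)\prod_ju_j(y_j)\,dy.
\]
In each term, either $m_j=0$ and $u_j\in\{P^{(j)},\phi_0^{(j)}\}$, or $m_j=k_j$ and $u_j=\phi_1^{(j)}$.

The term in which $u_j=P^{(j)}$ for all $j$ vanishes, since $\prod_jP^{(j)}\in\cP^\nu_{N_0}$. In any other term, one factor satisfies $\|u_j\|_{I_j}\lesi(r/t)^{\tau_j}$, and all factors satisfy $\|u_i\|_{I_i}\lesi(r/t)^{\beta_i\wedge k_i}$. By the Cauchy--Schwarz inequality, such a term is $O((r/t)^\tau|Q|^{1-1/p})$. Lemma \ref{lem-max}, applied with $\mu$, completes the proof. If $k=0$, no derivative of $b$ has been used.
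\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Riesz}: sufficiency]
Take $N\ge N_0\vee\lfloor s+\kappa\rfloor$ with $N+1>n/p$. By Theorem \ref{thm-atomic} and the $L^2$-boundedness of $R_{\nu,k}$, it suffices to bound $\|R_{\nu,k}a\|_{\Hp\mu}$ uniformly over $(p,2,N)_\nu$-atoms $a$. For $k=0$ this is Proposition \ref{prop-derivative}.

Let $k\ne0$, and put $b_i=\Phi_i(\sqrt{\Delta_\nu})a$. By (b), $b_i$ is supported in $Q_i$, and so $b_i\in\cD_\nu$. By \eqref{eq-vanish}, $b_i\perp\cP^\nu_N$. By \eqref{eq-deltak} and (c),
\[
\|\delta_\nu^mb_i\|_2\lesi(2^ir)^{|k|-|m|}2^{-i(N+1)}\|a\|_2,\qquad m\le k.
\]
Proposition \ref{prop-derivative} now gives $\|\delta_\nu^kb_i\|_{\Hp\mu}\lesi2^{-i(N+1-n/p)}$. By (a), $\sum_{i\le l}\delta_\nu^kb_i\to R_{\nu,k}a$ in $L^2$ as $l\to\infty$ and $\epsilon\to0$. Hence $\|R_{\nu,k}a\|_{\Hp\mu}\lesi1$.
\end{proof}

The necessity parts of Theorems \ref{thm-Riesz} and \ref{thm-BMO} rest on the next lemma. Its summability statement lets us treat the critical exponent together with the others.

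\begin{lem}\label{lem-test}
Fix $z\in\X$ and $\theta\ge0$. For $c\in[0,\infty)^n$ and $F\in L^2$, put
\[
\Lambda_tF=t^{n/p}\big[(t^2\Delta_\nu)^\theta e^{-t^2\Delta_\nu}F\big](c+tz).
\]
Then $\sum_{t\in2^\N}|\Lambda_tF|\lesi\|F\|_{\Hp\nu}$, uniformly in $c$.
\end{lem}

\begin{proof}
For $T\in2^\N$ let $E_T=\{x\in\X:T<|x-c|\le2T\}$ and $A_T=\|F^*\|_{L^p(E_T)}$. Then $|E_T|\sim T^n$. By Lemma \ref{lem-Peetre}, $\sum_TA_T\le\|F^*\|_p\lesi\|F\|_{\Hp\nu}$.

Fix an integer $m>\theta$, and let $y=c+tz$, $T\ge t$ and $T\le u\le2T$. Write $\Delta_\nu^me^{-u^2\Delta_\nu}$ as the product of $\Delta_\nu^me^{-u^2\Delta_\nu/2}$ and $e^{-u^2\Delta_\nu/2}$. By \eqref{eq-kernel}, \eqref{eq-avg} and the definition of $F^*$,
\[
|\Delta_\nu^me^{-u^2\Delta_\nu}F(y)|\lesi T^{-2m}\omega_u(y)\inf_{E_T}F^*\lesi T^{-2m-n/p}(T/t)^\kappa A_T.
\]
In the last step we used $y_j\ge tz_j$. Insert this bound into
\[
(t^2\Delta_\nu)^\theta e^{-t^2\Delta_\nu}=\frac{t^{2\theta}}{\Gamma(m-\theta)}\int_0^\infty w^{m-\theta-1}\Delta_\nu^me^{-(t^2+w)\Delta_\nu}\,dw.
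\]
We obtain $|\Lambda_tF|\lesi\sum_{T\ge t}(t/T)^{n/p+2\theta-\kappa}A_T$. The exponent is positive, so we may sum over $t$.
\end{proof}

From now on, $\eta\in C_c^\infty(0,1)$ is fixed with $\int\eta=1$. We choose $z\in\X$ whose coordinates avoid the finitely many zeros of the functions $\Theta_m$ and $W^{(m)}$ that occur below.

\begin{proof}[Proof of Theorem \ref{thm-Riesz}: necessity]
Assume that $R_{\nu,k}$ is bounded, and let $j$ be incompatible. Put $J=\{j\}\cup\{i:\beta_i<k_i\}$. Let $d_i=\beta_i$ for $i\in J$ and $d_i=k_i$ for $i\notin J$. We must show that $s<\sum_id_i$.

Fix $N\ge\lfloor s+\kappa\rfloor$ with $N+1>|k|+n/p$. For $i\in J$, use Lemma \ref{lem-moment} to choose $b_i\in\cD_{\nu_i}$ with $\int\delta_{\nu_i}^{k_i}b_i\,y^{\beta_i}dy\ne0$, and with $b_j\perp\cP_N^{\nu_j}$. For $i\notin J$ put $b_i(y)=\eta(y-L)$, where $L\ge1$. Then $b=\bigotimes_ib_i$ belongs to $\cD_\nu$ and satisfies $b\perp\cP_N^\nu$. It is supported in a cube whose side does not depend on $L$.

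We claim that $f=\Delta_\nu^{|k|/2}b$ satisfies $\|f\|_{\Hp\nu}\le C$ uniformly in $L$. For $k=0$, $f$ is a bounded multiple of an atom. For $k\ne0$, the function $a=\Delta_\nu^{|k|}b$ is a bounded multiple of a $(p,2,N)_\nu$-atom, by \eqref{eq-vanish}. By (b), (c) and \eqref{eq-vanish}, $\Phi_i(\sqrt{\Delta_\nu})a$ is $O(2^{-i(N+1-|k|-n/p)})$ times such an atom. By (a), the sums of these functions converge to $f$ in $L^2$. This proves the claim.

It follows that $\delta_\nu^kb=R_{\nu,k}f$ is bounded in $\Hp\mu$, uniformly in $L$. Apply Lemma \ref{lem-test} with the parameter $\mu$, with $\theta=0$ and with $c=L\sum_{i\notin J}e_i$. This gives
\begin{equation}\label{eq-sum}
\sum_{t\in2^\N}t^{n/p}\prod_{i=1}^n|U_i(t)|\le C
\end{equation}
uniformly in $L$, where $U_i(t)=\int K_t^{\mu_i}(c_i+tz_i,y)\,\delta_{\nu_i}^{k_i}b_i(y)\,dy$.

For $i\in J$, the factor $U_i$ does not depend on $L$. By \eqref{eq-Theta} and Lemma \ref{lem-moment},
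\[
U_i(t)=t^{-1-\beta_i}(C_i+o(1))\quad\text{as }t\to\infty,\qquad C_i\ne0.
\]
For $i\notin J$, \eqref{eq-Gauss} gives
\[
\lim_{L\to\infty}U_i(t)=t^{-1}\int W(z_i-y/t)\,\eta^{(k_i)}(y)\,dy=t^{-1-k_i}\big(W^{(k_i)}(z_i)+o(1)\big).
\]
By Fatou's lemma, \eqref{eq-sum} remains true in the limit $L\to\infty$. For large $t$, the terms of the limiting series are comparable to $t^{s-\sum d_i}$. Therefore $s<\sum_id_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-compare}]
If $k=0$, then $\beta_j=\gamma_j'$, and $j$ is compatible exactly when $\mu_j-\nu_j\in2\N$. So (i) is the case $k=0$ of Theorem \ref{thm-Riesz}.

For (ii), choose $\mu$ with $\mu_j>\nu_j$ and $\mu_j+1/2>s$ for all $j$. Then $\Hp\mu\equiv H^p_\rho$ by \eqref{eq-Bui}, and $\Hp\nu\hookrightarrow\Hp\mu$ by (i). Again by (i), the reverse embedding holds if and only if $s<\gamma_j+\sum_{i\ne j}\gamma_i\wedge0$ for all $j$. Since $s\ge0$, this is equivalent to $s<\min_j\gamma_j$.
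\end{proof}

\subsection{Boundedness on Campanato spaces}

\begin{proof}[Proof of Theorem \ref{thm-BMO}]
\textbf{(iii) implies (i).} It suffices to treat $\mu=\nu+\bar k$. Let $a$ be a $(p,2,N+|k|)_{\nu+\bar k}$-atom associated to a cube $Q$ of side $r$, with $N$ large. For every $m$ occurring in \eqref{eq-deltak} we have $m-\bar k\in2\N^n$, and hence $a\perp\cP_N^{\nu+m}$. Put
\[
b_i=\big(\delta_\nu^k\Phi_i(\sqrt{\Delta_\nu})\big)^*a=\cH_\nu\Big[\Phi_i(|\xi|)\,\xi^k\sum_mc_{k,m}\cH_{\nu+m}a\Big].
\]
By (b) and the locality of $\delta_\nu^k$, the function $b_i$ is supported in $Q_i$. Applying \eqref{eq-vanish} first with the parameters $\nu+m$ and then with $\nu$, we get $b_i\perp\cP_N^\nu$. By (c), $\|b_i\|_2\lesi2^{-i(N+1)}\|a\|_2$.

Thus $b_i$ is $O(2^{-i(N+1-n/p)})$ times a $(p,2,N)_\nu$-atom. By (a), the sums $\sum_{i\le l}b_i$ converge to $R_{\nu,k}^*a$ in $L^2$ as $l\to\infty$ and $\epsilon\to0$. Theorem \ref{thm-atomic} now gives (i).

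\medskip

\textbf{(i) implies (ii).} Let $g\in L^2\cap BMO_\nu^s$. By Theorem \ref{thm-atomic} and \eqref{eq-norm}, the functional defined by $g$ equals $\int fg$ for every $f\in L^2$ with $\cM_\nu f\in L^p$. So for each atom $a$ of $\Hp\mu$,
\[
\Big|\int a\,R_{\nu,k}g\Big|=\Big|\int g\,R^*_{\nu,k}a\Big|\lesi\|g\|_{BMO^s_\nu}.
\]
By \eqref{eq-norm}, this is (ii). Together with Theorem \ref{thm-dual}, the same identity proves the last assertion of the theorem.

\medskip

\textbf{(ii) implies (iii).} Let $j$ satisfy $\nu_j+\bar k_j-\mu_j\notin2\N$. Put $J=\{j\}\cup\{i:\gamma_i+\bar k_i<0\}$. By Theorem \ref{thm-compare}(i), we must show that $s<\sum_{i\in J}(\gamma_i+\bar k_i)$.

Fix a large $N$. For $i\in J$ choose $f_i\in C_c^\infty(0,\infty)$ with $\int f_i\,y^{\gamma_i+\bar k_i}dy\ne0$, and with $f_j\perp\cP_N^{\mu_j}$. This is possible because distinct powers of $y$ are linearly independent. For $i\notin J$ put $f_i(y)=\eta(y-L)$. Then $f=\bigotimes_if_i$ is a multiple of a $(p,2,N)_\mu$-atom, with a constant independent of $L\ge1$.

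Take $\theta=|k|/2$ and $c=L\sum_{i\notin J}e_i$ in Lemma \ref{lem-test}. Then $\Lambda_tF=\int F\varphi_t$, where
\[
\varphi_t=t^{n/p+|k|}\Delta_\nu^{|k|/2}K_t^\nu(c+tz,\cdot)\in L^2.
\]
By that lemma and \eqref{eq-norm}, every finite sum $g=\sum_{t\in2^\N}\epsilon_t\varphi_t$ with $|\epsilon_t|\le1$ satisfies $\|g\|_{BMO_\nu^s}\lesi1$. Hence (ii) gives $|\int fR_{\nu,k}g|\le C$. Now $R_{\nu,k}\varphi_t=t^{n/p+|k|}\delta_\nu^kK^\nu_t(c+tz,\cdot)$. Choosing the $\epsilon_t$ suitably, we obtain \eqref{eq-sum} with
\[
U_i(t)=t^{k_i}\int\delta^{k_i}_{\nu_i}K_t^{\nu_i}(c_i+tz_i,y)\,f_i(y)\,dy,
\]
where the derivatives act in $y$.

The operator $\delta_{\nu_i}^{k_i}$ annihilates $y^{\gamma_i+2m}$ if $2m<k_i$. Otherwise it maps this function to a nonzero multiple of $y^{\gamma_i+2m-k_i}$. So for $i\in J$, \eqref{eq-Theta} gives
\[
U_i(t)=t^{-1-\gamma_i-\bar k_i}(C_i+o(1))\quad\text{as }t\to\infty,\qquad C_i\ne0.
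\]
For $i\notin J$, integration by parts and \eqref{eq-Gauss} give
\[
\lim_{L\to\infty}U_i(t)=t^{-1}\big((-1)^{k_i}W^{(k_i)}(z_i)+o(1)\big).
\]
Letting $L\to\infty$ in \eqref{eq-sum} as before, we conclude that $s<\sum_{i\in J}(\gamma_i+\bar k_i)$.
\end{proof}

\end{document}
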